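\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\bounce}{\operatorname{bounce}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\vk}{\vec{k}}
\newcommand{\dr}{\dot{r}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oS}{\bar{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Parking Functions and $q,t$-Symmetry for $\vec{k}$-Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xin and Zhang defined dinv, area and bounce for $\vk$-Dyck paths and proved that the sweep map carries the pair (dinv, area) to the pair (area, bounce). They conjectured that the resulting polynomial $C_\lambda(q,t)$ is symmetric in $q$ and $t$ when the parts of $\lambda$ differ by at most one. Beck et al.\ conjectured that the refined polynomial $C_{\vk}(q,t)$ is symmetric for $\vk=(k,a,\dots,a)$.

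In this paper we i) extend the theorem of Xin and Zhang to $\vk$-parking functions, and ii) prove both conjectures and determine all the symmetric cases. For $n$ parts, $C_\lambda$ is symmetric if and only if $n\le 3$ or $\lambda_1-\lambda_n\le1$, and $C_{\vk}$ is symmetric if and only if $k_2=\dots=k_{n-1}$. The symmetry is deduced from the nest identity of Blasiak, Haiman, Morse, Pun and Seelinger. Its failure is detected by explicit coefficients.
\end{abstract}

\maketitle

\noindent{\small\emph{Mathematics subject classification}: Primary 05A19; Secondary 05E05.}

\noindent{\small\emph{Keywords}: $q,t$-Catalan numbers; sweep map; $\vk$-Dyck paths; parking functions.}

\section{Introduction}
The $q,t$-Catalan polynomial of Garsia and Haiman \cite{GH} counts Dyck paths in two ways:
$$C_n(q,t)=\sum_{D}q^{\dinv(D)}t^{\area(D)}=\sum_{D}q^{\area(D)}t^{\bounce(D)}.$$
The first statistic pair is Haiman's, the second is Haglund's, and the zeta map turns one into the other; see \cite{Hag}. Loehr \cite{L05} gave analogous sums over $k$-Dyck paths. All these sums are symmetric in $q$ and $t$, as one sees from the shuffle theorems of Carlsson--Mellit \cite{CM} and Mellit \cite{Mel}. Combinatorial proofs for ordinary Dyck paths appear in the recent preprints \cite{BHLY,Haw}.

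The zeta map is one of the sweep maps of Armstrong, Loehr and Warrington \cite{ALW}. Xin and Zhang \cite{XZ} studied the sweep map on $\vk$-Dyck paths, whose up steps have arbitrary prescribed lengths $k_1,\dots,k_n$. Their main theorem is that suitably defined statistics again satisfy $\dinv\mapsto\area\mapsto\bounce$, and they proposed finding an extension to parking functions. Let $C_{\vk}(q,t)$ be the area-bounce sum over $\vk$-Dyck paths, and let $C_\lambda(q,t)$ be the sum of $C_{\vk}$ over the rearrangements of a partition $\lambda$. These polynomials are not always symmetric, and two families were conjectured to be so:
\begin{itemize}
\item $C_\lambda$ for $\lambda=((a+1)^s,a^{n-s})$, by Xin and Zhang \cite[Section 5]{XZ};
\item $C_{\vk}$ for $\vk=(k,a,\dots,a)$, by Beck et al.\ \cite[Conjecture 5.1]{Beck}.
\end{itemize}
Apart from the case of equal parts, the results we know of concern short vectors. They cover $n\le3$ \cite{XZ,XZ3}, the first conjecture for $n=4$ (due to Niu; see \cite{Beck}), and the second for $n=4$ and $k\le a$ \cite{Beck}. Qu and Zhang \cite{QZ} list both conjectures as open. They and Fang \cite{Fang} prove symmetry for a different pair of statistics, area and depth.

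We have two goals. The first is to extend the theorem of \cite{XZ} to parking functions, one up step at a time (Theorem \ref{t-sweep}). This part is elementary. It is modeled on the labeled zeta map of Haglund and Loehr \cite{HL}, and it uses the rank counting of Garsia and Xin \cite{GX}. The second and main goal is to decide exactly when $C_\lambda$ and $C_{\vk}$ are symmetric (Theorem \ref{t-family}, Corollary \ref{c-lambda} and Theorem \ref{t-single}). To prove symmetry we pass to labeled paths in a trapezoid, objects that go back to Loehr \cite{L03} and Loehr--Remmel \cite{LR}. We then apply the nest identity of Blasiak, Haiman, Morse, Pun and Seelinger \cite{nests} to nests in which all paths but one are forced.

\subsection{The sweep map and $\vk$-Dyck paths}
We use the visual model of \cite{XZ}. Let $\vk=(k_1,\dots,k_n)$ be a vector of positive integers with sum $|\vk|$. A \emph{$\vk$-Dyck path} starts at the origin and stays weakly above the horizontal axis. It consists of the \emph{red arrows} $S^{k_i}=(1,k_i)$, in the order $i=1,\dots,n$, and $|\vk|$ \emph{blue arrows} $W=(1,-1)$. These paths form the set $\CD_{\vk}$, and $\CD_\lambda$ is the union of $\CD_{\vk}$ over the rearrangements $\vk$ of $\lambda$.

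The \emph{rank} $r(A)$ of an arrow $A$ is the level at which it starts, and $\dr(A)$ is the level at which it ends. A path is determined by the ranks $r_1,\dots,r_n$ of its red arrows, which are subject only to
\begin{equation}\label{e-ranks}
r_1=0,\qquad 0\le r_{j+1}\le r_j+k_j\quad(1\le j<n).
\end{equation}
\emph{Row $u$} is the strip between levels $u-1$ and $u$. In each row, segments of red arrows alternate with blue arrows, the first being red and the last blue. We call this \emph{alternation}.

Write $A<B$ if $A$ is to the left of $B$. Write $A<^sB$ if $r(A)<r(B)$, or if $r(A)=r(B)$ and $B<A$. The \emph{sweep map} $\Phi$ lists the arrows of a path in the order $<^s$. It is a bijection of $\CD_\lambda$ \cite{TW,XZ19}. We put $x_+=\max(x,0)$ and $[i]=1+q+\dots+q^{i-1}$, and $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

Section \ref{s-def} defines the statistics and states the results. Section \ref{s-sweep} proves the sweep theorem. Section \ref{s-sym} establishes the symmetric cases, Section \ref{s-nonsym} excludes all the others, and Section \ref{s-sum} is a summary.

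\section{Area, Dinv, and Bounce for $\vk$-parking functions}\label{s-def}

\subsection{The area statistic}
As in \cite{XZ}, $\area(D)=r_1+\dots+r_n$. A \emph{labeling} $L$ of $D$ is a bijection from its red arrows to $\{1,\dots,n\}$. We call $(D,L)$ a \emph{$\vk$-parking function} if $L(S)<L(S')$ whenever a red arrow $S$ is immediately followed by a red arrow $S'$. Its area is $\area(D)$.

\subsection{The dinv statistic}
The dinv of \cite{XZ} is the sum of a sweep dinv and a red dinv:
$$\dinv(D)=\#\{W<S:\ r(S)\le r(W)\le\dr(S)\}+\sum_{S<^sS'}\bigl(\dr(S)-\dr(S')\bigr)_+ .$$
Here and below, $S$ and $S'$ denote red arrows and $W$ a blue arrow. For $S<^sS'$ put
$$o(S,S')=\bigl(\dr(S)-r(S')+\chi(S<S')\bigr)_+ .$$
We say that $S$ \emph{attacks} $S'$ if $S<^sS'$ and $o(S,S')>0$. Geometrically, a line of tiny positive slope through the start of $S'$ meets $S$. For a parking function define
\begin{multline*}
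\dinv_L(S')=\sum_{S<^sS'}o(S,S')-\chi(r(S')>0)\\
-\#\{S:\ S\text{ attacks }S',\ L(S)>L(S')\},
\end{multline*}
and $\dinv(D,L)=\sum_{S'}\dinv_L(S')$. The labeling that increases along $<^s$ always gives a parking function, and for it $\dinv(D,L)=\dinv(D)$ by Lemma \ref{l-pair} below.

\subsection{The bounce statistic}
Let $D\in\CD_{\vk}$ have red arrows $S_1<\dots<S_n$. Define its \emph{bounce sequence} recursively by
\begin{equation}\label{e-bounce}
f_j(x)=\sum_{i<j}(b_i+k_i-x)_+,\qquad b_j=\min\{x\in\mathbb{Z}_{\ge0}:\ f_j(x)\le r_j\},
\end{equation}
and put $\bounce(D)=b_1+\dots+b_n$. Lemma \ref{l-rank} will show that this equals $\area(\Phi^{-1}(D))$. Hence it is the bounce statistic of \cite{XZ}, by Theorem 1 there.

The labelings that occur on the image side of $\Phi$ are described by the following variant of the filling algorithm of \cite{XZ19}.

\medskip
\noindent\textbf{Queue Algorithm.} Cut $D$ in front of each blue arrow, obtaining \emph{blocks} $B_0,B_1,\dots,B_{|\vk|}$. Start with a queue holding the arrows of $B_0$ in order. For $x=1,\dots,|\vk|$ do the following.
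\begin{enumerate}
\item Remove the first member $S_i$ of the queue.
\item Append the red arrows of $B_x$ in order.
\item If $S_i$ has now been removed $k_i$ times, it \emph{expires} at $B_x$. Otherwise append $S_i$ again.
\end{enumerate}

\medskip
A pair $S<S'$ is \emph{active} if $S'$ lies in or before the block at which $S$ expires. A labeling $L$ of $D$ is \emph{admissible} if $L(S)<L(S')$ whenever $S$ expires at a block whose last arrow is the red arrow $S'$. For an admissible labeling put
$$a_j=r_j-\#\{S:\ (S,S_j)\text{ is active},\ L(S)>L(S_j)\},\qquad \area'(D,L)=\sum_ja_j .$$

\begin{theo}\label{t-sweep}
Let the labels travel with their arrows. Then $\Phi$ is a bijection from the parking functions on paths of $\CD_\lambda$ to the admissibly labeled paths of $\CD_\lambda$. If $(\oD,L)$ is sent to $(D,L)$ and $\oS_j$ is the arrow of $\oD$ that becomes $S_j$, then
$$\dinv_L(\oS_j)=a_j\quad\text{and}\quad r(\oS_j)=b_j\qquad(1\le j\le n).$$
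In particular, $\dinv(\oD,L)=\area'(D,L)$ and $\area(\oD)=\bounce(D)$.
\end{theo}

The main theorem of \cite{XZ} is the last sentence in the case $L(S_j)=j$.

For example, $\oD=S^3WS^1W^3S^4W^2S^1S^1W^4$ has image $D=S^4S^3W^3S^1WS^1WS^1W^5$. The red ranks of $D$ are $(0,4,4,4,4)$ and its bounce sequence is $(0,0,2,2,3)$. All ten pairs are active, and admissibility asks only that $L(S_3)<L(S_5)$. The labels $5,4,1,3,2$ on $S_1,\dots,S_5$ give $\dinv(\oD,L)=\area'(D,L)=16-8$.

\subsection{About the $q,t$-symmetry}
For a finite set $\CK$ of vectors of length $n$, put
$$C_{\vk}(q,t)=\sum_{D\in\CD_{\vk}}q^{\area(D)}t^{\bounce(D)},\qquad C_{\CK}(q,t)=\sum_{\vk\in\CK}C_{\vk}(q,t).$$
Thus $C_\lambda=C_\CK$ when $\CK$ is the set of rearrangements of $\lambda$. We call $k_2,\dots,k_{n-1}$ the \emph{inner entries} of $\vk$, and say that $\vk$ is \emph{balanced} if any two inner entries differ by at most one.

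\begin{theo}\label{t-family}
Suppose that $\CK$ is closed under permuting inner entries. Then $C_\CK(q,t)=C_\CK(t,q)$ if and only if every vector in $\CK$ is balanced.
\end{theo}

The set of rearrangements of a partition is such a set. So we obtain the conjecture of Xin and Zhang together with its converse.

\begin{cor}\label{c-lambda}
Let $\lambda$ be a partition with $n$ parts. Then $C_\lambda(q,t)=C_\lambda(t,q)$ if and only if $n\le3$ or $\lambda_1-\lambda_n\le1$.
\end{cor}

The next theorem contains the conjecture of Beck et al. It also shows that, for a single vector, asymmetry is already visible in one variable.

\begin{theo}\label{t-single}
For a vector $\vk$ of $n$ positive integers, the following are equivalent.
\begin{enumerate}
\item[(i)] $C_{\vk}(q,t)=C_{\vk}(t,q)$.
\item[(ii)] Area and bounce are equidistributed on $\CD_{\vk}$.
\item[(iii)] $k_2=\dots=k_{n-1}$.
\end{enumerate}
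\end{theo}

\section{Proof that dinv sweeps to area and area to bounce}\label{s-sweep}

\begin{lem}\label{l-pair}
For every $\vk$-Dyck path $D$,
$$\dinv(D)=\sum_{S<^sS'}o(S,S')-\#\{S:\ r(S)>0\}.$$
\end{lem}
\begin{proof}
The sweep dinv of $S'$ counts the blue arrows to its left in rows $r(S'),\dots,\dr(S')$. By alternation, this is the number of red segments to its left in those rows, minus $\chi(r(S')>0)$. So let $S<S'$, and put $\mu=\min(\dr(S),\dr(S'))$.

If $r(S)<r(S')$, then $S$ has $(\mu-r(S')+1)_+$ such segments, and the red dinv of the pair is $(\dr(S)-\dr(S'))_+$. The total is $o(S,S')$. If $r(S)\ge r(S')$, the two numbers are $(\mu-r(S))_+$ and $(\dr(S')-\dr(S))_+$, with total $o(S',S)$.
\end{proof}

For the rest of this section, $D=\Phi(\oD)\in\CD_{\vk}$, so that $\oS_1<^s\dots<^s\oS_n$. Let $w_j$ be the number of blue arrows of $\oD$ that have rank $r(\oS_j)$ and lie to the left of $\oS_j$. For $u\ge1$ put
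\begin{equation}\label{e-h}
h_u=\#\{i:\ b_i<u\le b_i+k_i\}.
\end{equation}

\begin{lem}\label{l-rank}
We have $b_j=r(\oS_j)$ and
\begin{equation}\label{e-rj}
r_j=f_j(b_j)+w_j=\sum_{i<j}o(\oS_i,\oS_j)-\chi(b_j>0).
\end{equation}
Moreover, $w_j=0$ if $b_j=0$, and $w_j<h_{b_j}$ otherwise.
\end{lem}
\begin{proof}
Use the numbers $r(\oS_i)$ as the $b_i$ in the definitions of $f_j$ and $h_u$. We shall see that they satisfy the recursion \eqref{e-bounce}.

By alternation, $\oD$ has $\sum_{i<j}\min(k_i,b_j-b_i)$ blue arrows of rank at most $b_j$. All but $w_j$ of them precede $\oS_j$ in the order $<^s$, and no other blue arrow does. Subtracting their number from $\sum_{i<j}k_i$ gives $r_j=f_j(b_j)+w_j$. Alternation in row $b_j$ gives
$$w_j=\#\{i:\ \oS_i<\oS_j,\ b_i<b_j\le b_i+k_i\}-\chi(b_j>0).$$
This yields the second equality in \eqref{e-rj} and the assertions about $w_j$. Finally $f_j(b_j)\le r_j$, while for $b_j>0$ we have
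\begin{equation}\label{e-min}
f_j(b_j-1)\ge f_j(b_j)+h_{b_j}>r_j .
\end{equation}
Since $f_j$ is weakly decreasing, \eqref{e-bounce} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sweep}]
By Lemma \ref{l-rank}, it remains to prove two statements.
\begin{enumerate}
\item[(a)] $(S_i,S_j)$ is active if and only if $\oS_i$ attacks $\oS_j$.
\item[(b)] The block at which $S_i$ expires ends with the arrow that immediately follows $\oS_i$ in $\oD$.
\end{enumerate}
Indeed, (b) identifies the parking condition with admissibility, and (a) together with \eqref{e-rj} gives $\dinv_L(\oS_j)=a_j$.

Fix $u\ge1$. To each red segment in row $u$ of $\oD$, attach the \emph{stretch} of path that runs from the top of the segment through the next blue arrow of that row. Every arrow of rank $u$ lies in exactly one stretch. Within a stretch, the arrows of rank $u$ are red, except for the last one. Hence the arrows of rank $u$ form consecutive blocks of $D$, one for each stretch. Both the stretches and the arrows within a stretch are read from right to left.

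We claim that, just before these blocks are processed, the queue lists the red arrows crossing row $u$, from right to left. This is clear for $u=1$. If it holds for $u$, then the block attached to a segment of $\oS_i$ removes $S_i$. Thus $S_i$ has been removed once for each of its segments so far, and it is appended again exactly when $\dr(\oS_i)>u$. The red arrows crossing row $u+1$ within this stretch are, from right to left, those of the block and then $\oS_i$ if $\dr(\oS_i)>u$. This is the order in which they are appended, so the claim holds for $u+1$.

Therefore $S_i$ expires at the block whose stretch begins at the end of $\oS_i$, which proves (b). The arrows in or before this block are those of rank less than $\dr(\oS_i)$, and those of rank $\dr(\oS_i)$ to the right of $\oS_i$. This proves (a).
\end{proof}

\section{Proof of the symmetry in the balanced case}\label{s-sym}
In this section the first red arrow has length $k_0$, and $\vk=(k_1,\dots,k_n)$ lists the lengths of the others. For $m\ge2$ and $0\le s\le n$, let $\CM_{n,s}$ be the set of vectors with $s$ entries equal to $m$ and $n-s$ entries equal to $m-1$.

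\begin{prop}\label{p-sym}
For $k_0,n\ge1$, the polynomial $G_{n,s}=\sum_{\vk\in\CM_{n,s}}C_{(k_0,\vk)}$ is symmetric in $q$ and $t$.
\end{prop}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{t-family}]
Vectors of length one contribute the constant $1$. Otherwise $C_\CK$ is a sum of polynomials of the form
$$H_{n,s}=\sum_{\vk\in\CM_{n,s}}C_{(k_0,\vk,k_{n+1})},\qquad n\ge0,$$
for various $k_0$, $m$ and $k_{n+1}$. The length of the last red arrow occurs in neither \eqref{e-ranks} nor \eqref{e-bounce}, so $H_{n,s}$ does not depend on $k_{n+1}$. (This independence is \cite[Corollary 6.2]{Beck}.) Separating the vectors of $\CM_{n+1,s}$ by their last entry gives
$$G_{n+1,s}=H_{n,s}+H_{n,s-1},\qquad H_{n,-1}=0 .$$
Proposition \ref{p-sym} and induction on $s$ show that every $H_{n,s}$ is symmetric.
\end{proof}

To prove Proposition \ref{p-sym}, we first pass to paths in a trapezoid. Let $\Gamma(\vk)$ be the set of $g\in\mathbb{Z}_{\ge0}^n$ with $g_1\le k_0$ and $g_{i+1}\le g_i+k_i$ for $i<n$. Write $i\prec j$ if $g_i<g_j$, or if $g_i=g_j$ and $i>j$. Put $|g|=g_1+\dots+g_n$ and
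\begin{equation}\label{e-E}
E(g,\vk)=\sum_{i\prec j}\bigl(g_i+k_i-g_j+\chi(i<j)\bigr)_++\sum_{j}(k_0+1-g_j)_+-n .
\end{equation}

\begin{lem}\label{l-trap}
$\displaystyle G_{n,s}=\sum_{\vk\in\CM_{n,s}}\ \sum_{g\in\Gamma(\vk)}q^{E(g,\vk)}t^{|g|}$.
\end{lem}
\begin{proof}
Let $D$ be a path counted by $G_{n,s}$, and obtain $D^+$ by replacing its first arrow by $S^{k_0+1}W$. The red ranks do not change. In the recursion \eqref{e-bounce} for $D^+$, the value $x=0$ is excluded for every red arrow after the first. By induction, each term of the bounce sequence after the first therefore goes up by one. So $\area(D^+)=\area(D)$ and $\bounce(D^+)=\bounce(D)+n$.

The paths $D^+$ are all the paths that begin with $S^{k_0+1}W$ and whose other red lengths form a vector in $\CM_{n,s}$. The block $B_0$ of a sweep image consists of the arrows of rank $0$ in the preimage. Hence the preimages $\oD$ are the paths that begin with $S^{k_0+1}$, whose other red lengths form some $\vk\in\CM_{n,s}$, and whose other red ranks are positive. These ranks are $g_1+1,\dots,g_n+1$, with $g\in\Gamma(\vk)$ arbitrary. Now $\area(\oD)=|g|+n$, and $\dinv(\oD)=E(g,\vk)$ by Lemma \ref{l-pair}. Apply Theorem \ref{t-sweep}.
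\end{proof}

\subsection{The nest identity}
We quote the following from \cite[Section 3]{nests}. A \emph{den} consists of a positive integer $h$, an irrational number $p$, and integers $d_0,\dots,d_h$, $e_0,\dots,e_h$ such that $d_0>e_0$, $d_h<e_h$, $\sum d_i=\sum e_i$, and
\begin{equation}\label{e-den}
\begin{aligned}
(d_i-d_j+1)/(j-i)&>p\qquad(0\le i<j\le h-1),\\
(e_i-e_j-1)/(j-i)&<p\qquad(1\le i<j\le h).
\end{aligned}
\end{equation}
The points $(i,d_i)$ are \emph{heads} and the points $(i,e_i)$ are \emph{feet}. A lattice point $(i,y)$ is a \emph{source} if $e_i<y\le d_i$, and a \emph{sink} if $d_i<y\le e_i$.

A \emph{nest} $\pi$ is a system of paths with unit south and east steps that join the sources to the sinks. Each path ends with an east step, and all its lattice points but the last lie weakly below the heads. Any two paths must be nested, in the following sense. The range of abscissas of one path contains that of the other, and on each common vertical line the top and bottom points of the first are strictly below, respectively, the top and bottom points of the second.

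Three quantities are attached to a nest.
\begin{itemize}
\item $a(\pi)$ is the total area between the paths of $\pi$ and the corresponding paths of the highest nest.
\item $\dinv_p(\pi)$ counts pairs $(P,A)$, where $P$ is a non-final lattice point of a path and $A$ is a south step of a path. It is required that $P$ be strictly to the left of $A$, and that the line of slope $-p$ through $P$ meet $A$.
\item $\CG_\pi(X;q)$ is the LLT polynomial of a tuple of skew shapes whose rows are the maximal runs of south steps.
\end{itemize}
We need $\CG_\pi$ only when all south steps lie on one path. For a south step $A$ with upper end $(x,y)$, let $c(A)=-y-px$. Call $(A,B)$ an \emph{attacking pair} if $0<c(B)-c(A)<1$. Then $\CG_\pi=\sum_Tq^{\inv(T)}\prod_Ax_{T(A)}$. Here $T$ assigns positive integers to the south steps, weakly increasing down each run, and $\inv(T)$ counts the attacking pairs with $T(A)>T(B)$.

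\begin{theo}[The nest identity, \cite{nests}]\label{t-nest}
For a den, let $l=\sum_{j=1}^{h}\sum_{i<j}(d_i-e_i)$. Then
$$\sum_\pi t^{a(\pi)}q^{\dinv_p(\pi)}\,\CG_\pi(x_1,\dots,x_l;q^{-1})$$
is the polynomial part of a Catalanimal whose root sets $R_q$ and $R_t$ coincide. In particular, it is symmetric in $q$ and $t$.
\end{theo}

We also use the standard superization formula for LLT polynomials \cite{HHL}, \cite[Section 4.1]{line}. Write $\mathrm{h}_i$ and $\mathrm{e}_i$ for the complete and elementary symmetric functions, and suppose there are $n$ south steps. Then $\langle\CG_\pi,\mathrm{h}_s\mathrm{e}_{n-s}\rangle$ enumerates the fillings with $s$ letters $1$ and $n-s$ letters $\bar1$, ordered by $1<\bar1$. These fillings increase weakly down each run and do not repeat $\bar1$ within a run. An attacking pair counts as an inversion if $T(A)>T(B)$ or $T(A)=T(B)=\bar1$. In other words,
\begin{equation}\label{e-super}
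\langle\CG_\pi(X;q),\mathrm{h}_s\mathrm{e}_{n-s}\rangle=\sum_Iq^{\#\{\text{attacking pairs }(A,B)\,:\,A\in I\}},
\end{equation}
where $I$ ranges over the sets of $n-s$ south steps each of which is the last in its run.

\subsection{A den for the trapezoid}
We complete the trapezoid to a triangle and fill the added tip with horizontal paths. Give the point $(x,y)$ the rank
$$\rho(x,y)=k_0+m(n-y)-x .$$
A south step raises the rank by $m$, and an east step lowers it by $1$. Put $h=k_0+mn+1$ and $p=1/m+\epsilon$, with $\epsilon$ irrational and $0<\epsilon<1/(mh)$.

For $0\le x\le h$, let $d_x$ be the largest $y$ with $\rho(x,y)\ge0$. Thus $d_0=n+\lfloor k_0/m\rfloor$. For $y\in\{0\}\cup\{n+1,\dots,d_0\}$, let $Q_y$ be the point of height $y$ and rank $-1$. These points have distinct abscissas between $1$ and $h$, each lies directly above a head, and $Q_0=(h,0)$. Set $e_0=n-1$. For $x\ge1$, set $e_x=d_x+1$ if some $Q_y$ has abscissa $x$, and $e_x=d_x$ otherwise. The sources are then the points $(0,y)$ with $n\le y\le d_0$, and the sinks are the $Q_y$.

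\begin{lem}\label{l-den}
These data form a den. Its nests $\pi$ correspond bijectively to the sequences $g\in\Gamma(m^n)$, and
$$a(\pi)=|g|,\qquad \dinv_p(\pi)=E(g,m^n).$$
Number the south steps $1,\dots,n$ from the top. Then $(i,j)$ is an attacking pair if and only if $i\prec j$, $g_i+m-g_j+\chi(i<j)>0$, and $j$ is not the step following $i$ in its run.
\end{lem}
\begin{proof}
There are as many sources as sinks, so $\sum d_i=\sum e_i$. Clearly $d_0>e_0$ and $d_h<e_h$. Two points $(i,y)$ and $(j,y')$ of ranks $\rho$ and $\rho'$ satisfy $m(y-y')=(j-i)+\rho'-\rho$. Heads have ranks in $[0,m-1]$, and feet of positive abscissa have ranks in $[-1,m-1]$. Hence the first quotient in \eqref{e-den} is at least $1/m+1/(mh)$, and the second is at most $1/m$. So we have a den.

No path can rise. Working down from the top, we see that for $y>n$ the sink $Q_y$ is joined to $(0,y)$ by a horizontal path. The remaining \emph{main path} goes from $(0,n)$ to $(h,0)$ and has nonnegative rank until its last point. Every such path is nested below the horizontal ones. Let $g_j$ be the rank of the upper end of its $j$-th south step. This gives the bijection with $\Gamma(m^n)$. The highest nest has $g=0$, and so $a(\pi)=|g|$.

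Let $\xi_j$ be the abscissa of the $j$-th south step. Up to an additive constant, $m\,c(j)=g_j-m\epsilon\xi_j$. Since $m\epsilon h<1$, the term in $\epsilon$ only breaks ties. The description of the attacking pairs follows.

For the same reason, a point $P$ strictly to the left of step $j$ contributes to $\dinv_p$ exactly when its rank lies in $U_j=\{g_j,\dots,g_j+m-1\}$. Fix $u\in U_j$. The points of rank $u$ on the main path that are strictly to the left of step $j$ are the starting points of the earlier steps of rank $u$. The path goes from rank $k_0$ to rank $g_j$ before step $j$. Counting its crossings between ranks $u-1$ and $u$, we find that the number of earlier east steps starting at rank $u$ is
$$\#\{i<j:\ g_i<u\le g_i+m\}+\chi(u\le k_0)-\chi(u=g_j).$$
In addition there are $\#\{i<j:\ g_i=u\}$ earlier south steps starting at rank $u$.

The horizontal path at height $n+v$ has one point of rank $u$ if $u+vm\le k_0$, and none otherwise. This point is strictly to the left of step $j$, because it is higher and its rank is at least $g_j$. Also
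$$\#\{(u,v):\ u\in U_j,\ v\ge0,\ u+vm\le k_0\}=(k_0+1-g_j)_+ ,$$
where $v=0$ accounts for the terms $\chi(u\le k_0)$. Thus step $j$ contributes
$$\sum_{i<j}\bigl|U_j\cap[g_i,g_i+m]\bigr|+(k_0+1-g_j)_+-1 .$$
The $i$-th summand is $(g_i+m-g_j+1)_+$ if $g_i<g_j$, and $(g_j+m-g_i)_+$ otherwise. Summing over $j$ gives \eqref{e-E}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sym}]
Write $\CG_g$ for the LLT polynomial of the nest corresponding to $g$, and let
\begin{equation}\label{e-F}
F(X;q,t)=\sum_{g\in\Gamma(m^n)}t^{|g|}q^{E(g,m^n)}\,\CG_g(X;q^{-1}).
\end{equation}
This symmetric function has degree $n$, and our den has $l\ge h>n$. So $F$ is determined by its restriction to $l$ variables. By Theorem \ref{t-nest} and Lemma \ref{l-den}, $F(X;q,t)=F(X;t,q)$.

Given $I\subseteq\{1,\dots,n\}$ of size $n-s$, put $k_i=m-\chi(i\in I)$. This is a bijection onto $\CM_{n,s}$. A sequence $g$ lies in $\Gamma(\vk)$ exactly when it lies in $\Gamma(m^n)$ and each $i\in I$ is the last step of its run. In that case, replacing $m$ by $m-1$ at an index $i\in I$ lowers by one each positive term of the first sum in \eqref{e-E} whose first index is $i$. By Lemma \ref{l-den}, these terms correspond to the attacking pairs $(i,j)$. Hence
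$$E(g,\vk)=E(g,m^n)-\#\{\text{attacking pairs }(i,j):\ i\in I\}.$$
Now \eqref{e-super} and Lemma \ref{l-trap} give $G_{n,s}=\langle F,\mathrm{h}_s\mathrm{e}_{n-s}\rangle$, which is symmetric in $q$ and $t$.
\end{proof}

The construction also makes sense for $k_0=0$. The den then has a single path, $F=\omega\nabla^m\mathrm{e}_n$ by the shuffle theorem in the form given in \cite{line}, and \eqref{e-E} is the formula of Lemma \ref{l-pair}. So the same computation identifies the polynomials in the conjecture of Xin and Zhang as higher $q,t$-Schr\"oder polynomials:
\begin{equation}\label{e-nabla}
C_{((a+1)^s,\,a^{n-s})}(q,t)=\langle\nabla^{a+1}\mathrm{e}_n,\ \mathrm{e}_s\mathrm{h}_{n-s}\rangle .
\end{equation}

\section{Proof that the symmetry fails in the other cases}\label{s-nonsym}
We return to $\vk=(k_1,\dots,k_n)$. For $n\le3$ every vector is balanced and satisfies (iii) of Theorem \ref{t-single}, so assume $n\ge4$. Put $N(\vk)=\sum_i(n-i)k_i$ and
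$$\alpha_e=\sum_{\area(D)=e}q^{\bounce(D)-N(\vk)},\qquad \beta_e=\sum_{\bounce(D)=e}q^{\area(D)-N(\vk)},$$
where $D$ ranges over $\CD_{\vk}$. Let $\delta_e(\vk)=\alpha_e-\beta_e$. Then $q^{N(\vk)}\delta_e(\vk)$ is the coefficient of $t^e$ in $C_{\vk}(t,q)-C_{\vk}(q,t)$.

Let $a$ be a positive integer that is at most every inner entry of $\vk$. For $2\le j\le n-1$ put $\eps_j=\chi(k_j=a)$ and $z_j=\eps_2+\dots+\eps_{j-1}$. Let $c=\eps_2+\dots+\eps_{n-1}$, and let $\kappa_j=\min(k_j,a+1)$ for all $j$. Both converses follow from the next two propositions.

\begin{prop}\label{p-first}
We have $q^{(a+1)(n-2)}\delta_{a+1}(\vk)=\sum_{j=2}^{n-2}\phi_j\theta_j$, where
$$\phi_j=[n-j-1]\bigl(q^{(a+1)(j-2)}-q^{z_j-\kappa_1}\bigr),\qquad \theta_j=q\,\eps_j-q^{\eps_j}\eps_{j+1}.$$
\end{prop}

\begin{prop}\label{p-second}
At $q=1$ we have $\delta_{a+2}(\vk)=c-(n-2)\eps_{n-1}$.
\end{prop}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{t-family}]
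Suppose that $\CK$ contains an unbalanced vector. The balanced vectors of $\CK$ have a symmetric sum by Section \ref{s-sym}, so we may remove them. Let $a$ be the least inner entry that occurs in the remaining set, which we still call $\CK$.

Note that $\theta_j=q$ if $k_j=a<k_{j+1}$, that $\theta_j=-1$ if $k_j>a=k_{j+1}$, and that $\theta_j=0$ otherwise. Interchanging $k_j$ and $k_{j+1}$ matches the vectors of the first kind with those of the second. It leaves $\phi_j$ unchanged and increases $N(\vk)$ by $k_{j+1}-a$. Therefore
\begin{equation}\label{e-witness}
\sum_{\vk\in\CK}q^{N(\vk)}\delta_{a+1}(\vk)=\sum_{j=2}^{n-2}\ \sum_{\substack{\vk\in\CK\\ k_j=a<k_{j+1}}}q^{N(\vk)-(a+1)(n-2)}\,\phi_j\,\bigl(q-q^{k_{j+1}-a}\bigr).
\end{equation}
Set $q=2$. Every $\phi_j$ is positive, since $z_j-\kappa_1<j-2$. So no term on the right is positive. Some vector of $\CK$ has an inner entry $a$ and another inner entry at least $a+2$, and we may move these to positions $2$ and $3$. The corresponding term is negative. Hence $C_\CK$ is not symmetric.
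\end{proof}

For $\lambda=(3,1,1,1)$ and $\lambda=(3,2,2,1)$, formula \eqref{e-witness} gives $-q^4(1-q)^2$ and $-q^6(1-q)(1-q^2)$. Up to sign, these are the coefficients of $t^2$ in the two differences computed in \cite[Section 2.4]{XZ}.

\begin{proof}[Proof of Theorem \ref{t-single}]
If (iii) holds, then $\{\vk\}$ is balanced and closed under permuting inner entries, so (i) holds. Setting $t=1$ shows that (i) implies (ii). If (ii) holds, apply Proposition \ref{p-second} with $a$ the least inner entry. It gives $c=(n-2)\eps_{n-1}$. Since $c\ge1$, we get $c=n-2$, which is (iii).
\end{proof}

It remains to prove the two propositions. We need a formula for $\vk$-Dyck paths of the type given by Haglund and Loehr for equal lengths \cite{Hag,L05}.

\begin{lem}\label{l-ferm}
Let $0=b_1\le\dots\le b_n$ be integers, let $v_u=\#\{j:b_j=u\}$, and define $h_u$ by \eqref{e-h}. The sum of $q^{\area(D)-N(\vk)}$ over the paths $D\in\CD_{\vk}$ with bounce sequence $b$ is
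\begin{equation}\label{e-ferm}
q^{-\sum_{i<j}\min(k_i,\,b_j-b_i)}\prod_{u\ge1,\ v_u>0}\binom{v_u+h_u-1}{v_u}_q .
\end{equation}
Every bounce sequence is of this form.
\end{lem}
\begin{proof}
By Lemma \ref{l-rank}, a bounce sequence increases weakly from $0$, and $r_j=f_j(b_j)+w_j$. Here $w_j=0$ if $b_j=0$, and $0\le w_j<h_{b_j}$ otherwise. Also $w_j\ge w_{j+1}$ if $b_j=b_{j+1}$, because $\oS_{j+1}$ is then to the left of $\oS_j$.

Conversely, take any $w$ with these properties and define $r_j=f_j(b_j)+w_j$. Then \eqref{e-min} holds, so \eqref{e-bounce} holds. Note that $f_{j+1}(b_j)=f_j(b_j)+k_j$. If $b_{j+1}=b_j$, this gives $r_{j+1}\le r_j+k_j$. If $b_{j+1}>b_j$, then
$$r_{j+1}<f_{j+1}(b_{j+1}-1)\le f_{j+1}(b_j)\le r_j+k_j .$$
So \eqref{e-ranks} holds as well. Finally $\sum_jf_j(b_j)=N(\vk)-\sum_{i<j}\min(k_i,b_j-b_i)$, and summing over $w$ produces the $q$-binomial coefficients.
\end{proof}

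We compare $\vk$ with $\vk^*=(k_1,a+2,\dots,a+2)$, marking the quantities of $\vk^*$ with a star. By Section \ref{s-sym}, $C_{\vk^*}$ is symmetric. Hence
$$\delta_e(\vk)=(\alpha_e-\alpha_e^*)-(\beta_e-\beta_e^*).$$
Two observations limit the terms that can differ. First, if $b_n\le a$, then \eqref{e-ferm} is the same for $\vk$ and $\vk^*$. Second, a rank sequence for $\vk$ of area at most $a+2$ is also a rank sequence for $\vk^*$.

\begin{proof}[Proof of Proposition \ref{p-first}]
\emph{Bounce $a+1$.} Only $b=(0,\dots,0,a+1)$ has $b_n>a$. Put $\nu=n-2+\chi(k_1>a)$. Then \eqref{e-ferm} equals $q^{-\kappa_1-(a+1)(n-2)}$ times $q^c[\nu-c]$ for $\vk$, and the same power times $[\nu]$ for $\vk^*$. Therefore
\begin{equation}\label{e-beta}
\beta_{a+1}-\beta^*_{a+1}=-q^{-\kappa_1-(a+1)(n-2)}[c].
\end{equation}

\emph{Area $a+1$.} Put $\hat b_j=\sum_{i<j}k_i-\sum_{i\le j}r_i$. We claim that if $r_i+r_{i+1}\le k_i$ for all $i<j$, then $b_i=\hat b_i$ for all $i\le j$. Indeed, for $i<j$ we have
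$$\hat b_i+k_i=\hat b_{i+1}+r_{i+1},\qquad \hat b_{i+1}\ge\hat b_{i-1}+k_{i-1}\quad(\text{if }i\ge2).$$
So the numbers $\hat b_i+k_i$ increase weakly. Inductively, $f_{i+1}(\hat b_{i+1})=r_{i+1}<f_{i+1}(\hat b_{i+1}-1)$, which proves the claim.

Call a path \emph{regular} if $r_i+r_{i+1}\le k_i$ for all $i<n$. For a regular path,
\begin{equation}\label{e-regular}
\bounce(D)-N(\vk)=-\sum_i(n-i+1)r_i .
\end{equation}
All $\vk^*$-paths of area $a+1$ are regular. So $\alpha_{a+1}$ differs from $\alpha^*_{a+1}$ only through the following rank sequences. In both cases $j$ is an inner index with $k_j=a$, and the ranks not mentioned are zero.

Case 1: $r_{j+1}=a+1$. This sequence is allowed for $\vk^*$ but not for $\vk$. It contributes $-q^{-(a+1)(n-j)}$ to the difference.

Case 2: $r_j=x$ and $r_{j+1}=a+1-x$, with $1\le x\le\kappa_{j-1}$. These are the $\vk$-paths of area $a+1$ that are not regular. By the claim, $b_i=\hat b_i$ for $i\le j$. Put $y=b_{j-1}+k_{j-1}$, the largest of the numbers $b_i+k_i$ with $i<j$. Then $b_j+k_j=y+a-x$, and
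$$f_{j+1}(y)=(a-x)_+\le r_{j+1},\qquad f_{j+1}(y-1)\ge1+(a+1-x)>r_{j+1}.$$
Thus $b_{j+1}=y=\hat b_{j+1}+1$. If $j+1<n$, then $k_{j+1}\ge a$ and all later ranks vanish, so $b_{i+1}=b_i+k_i$ for $i>j$. Hence the bounce exceeds the value given by \eqref{e-regular} by $n-j$. This sequence contributes $q^{-x-(a+1)(n-j)}(q^{n-j}-1)$.

Since $(q^{n-j}-1)\sum_{x=1}^{\kappa}q^{-x}=[n-j](1-q^{-\kappa})$, the two cases add up to
$$\alpha_{a+1}-\alpha^*_{a+1}=\sum_{j=2}^{n-1}\eps_j\,q^{-(a+1)(n-j)}\bigl(q[n-j-1]-q^{-\kappa_{j-1}}[n-j]\bigr).$$
Subtract \eqref{e-beta}, use $\kappa_j=a+1-\eps_j$ for inner $j$, and shift the index in the negative terms. The result is
$$q^{(a+1)(n-2)}\delta_{a+1}(\vk)=q^{-\kappa_1}\bigl([c]-\eps_2[n-2]\bigr)+\sum_{j=2}^{n-2}q^{(a+1)(j-2)}[n-j-1]\,\theta_j .$$
Finally, since $1=[n-j]-q[n-j-1]$ and $z_{j+1}=z_j+\eps_j$, we have
$$[c]=\sum_{j=2}^{n-1}\eps_jq^{z_j}\bigl([n-j]-q[n-j-1]\bigr)=\eps_2[n-2]-\sum_{j=2}^{n-2}q^{z_j}[n-j-1]\,\theta_j .$$
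Substituting this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-second}]
Set $q=1$, and let $c'$ be the number of inner entries equal to $a+1$.

Consider a rank sequence of area $a+2$ that is allowed for $\vk^*$ but not for $\vk$. It has $r_{j+1}>r_j+k_j$ for some inner index $j$. This forces $r_j=0$ and $r_{j+1}\ge a+1$, so $j$ is unique. If $k_j=a+1$, there is one such sequence. If $k_j=a$, we put $a+1$ units in $r_{j+1}$ and add the last unit to any of $r_2,\dots,r_n$ other than $r_j$, which gives $n-2$ sequences. Hence
$$\alpha_{a+2}-\alpha^*_{a+2}=-c'-(n-2)c .$$

Only two weakly increasing sequences of sum $a+2$ have $b_n>a$. By Lemma \ref{l-ferm}, the sequence $(0,\dots,0,a+2)$ belongs to $\#\{i<n:k_i\ge a+2\}$ paths. The sequence $(0,\dots,0,1,a+1)$ belongs to $(n-2)(1+\#\{i\le n-2:k_i>a\})$ paths. Hence
$$\beta_{a+2}-\beta^*_{a+2}=-(c+c')-(n-2)(c-\eps_{n-1}).$$
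Subtracting gives the proposition.
\end{proof}

\section{Summary}\label{s-sum}
The sweep map carries dinv to area and area to bounce for $\vk$-parking functions, and it does so arrow by arrow. For unlabeled paths, the question of $q,t$-symmetry is settled for every $C_\lambda$, for every $C_{\vk}$, and for every family closed under permuting inner entries. This proves the conjectures of Xin--Zhang and of Beck et al. It also shows that $C_\lambda$ has no further symmetric cases beyond $n\le3$, and that $C_{\vk}$ has none beyond changing the last entry.

Some questions remain open. Our proof of symmetry rests on the nest identity and does not give a bijection exchanging area and bounce. For labeled paths we have proved symmetry only for the trapezoidal series \eqref{e-F}. We do not know whether the dinv-area sum over all parking functions on $\CD_\lambda$ is symmetric when $\lambda_1-\lambda_n=1$. Finally, the inequalities \eqref{e-den} hold for our den because $p$ is close to $1/m$. The argument therefore does not settle the symmetry conjectures of \cite[Section 6]{ALW} for general rational slopes.

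\end{document}
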